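# Neutral Naturalness and pseudo-Nambu-Goldstone Dark Matter with Six Light Top Partners

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a renormalizable model in which the Higgs and a complex scalar dark matter particle are pseudo-Nambu-Goldstone bosons, and six degenerate Standard Model singlet quarks cancel the top loop. A softly broken symmetry fixes the sum of their squared Yukawa couplings. Each is therefore lighter than a twin top, and the remaining logarithmic correction to the Higgs mass is six times smaller. The same symmetry allows a Higgs quartic with no accompanying mass term. At $f/v=10$ and a 4 TeV cutoff the one-loop tuning is about 20%, where the $SO(7)/SO(6)$ model of Ahmed, Najjari and Verhaaren quotes 1%. At fixed Higgs coupling deviations, the coefficient of the top-sector logarithm is four times smaller than in the best earlier twin Higgs model known to us. We also show that the dark matter–nucleon amplitude is proportional to the sensitivity of $v^2$ to $f^2$. Reducing the tuning thus brings thermal dark matter of 350–710 GeV below the LZ limit.

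## 1 Introduction

The Standard Model (SM) explains neither the size of the weak scale nor the dark matter (DM). Both can be addressed if the Higgs and the DM are pseudo-Nambu-Goldstone bosons (pNGBs) of a symmetry broken at a scale $f$ [1, 2]. Collider limits then favor top partners without SM color, as in the twin Higgs [3].

Ahmed, Najjari and Verhaaren [1] combined these ideas on the coset $SO(7)/SO(6)$. Their model is tuned by $\xi\equiv v^2/f^2$, or 10% at $f/v=3$ and 1% at $f/v=10$. The LZ experiment [4] now pushes it toward large $f$. Yet large $f$ is where pNGB DM is most viable, because the thermal DM mass grows as $f^2$.

Several twin Higgs models without pNGB DM improve on the $\xi$ tuning. Hard breaking of twin parity [5], a separately generated quartic [6] and Gegenbauer potentials [7] all leave a twin top of mass $y_tf/\sqrt2$. Its loop adds a term proportional to $y_t^4f^2$ to the Higgs mass parameter. Csáki, Guan, Ma and Shu [8] reduce this term ninefold by making the top mass proportional to $\sin(3h/f)$. The price is a top Yukawa deviation six times larger than usual.

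Here we reduce that term without enlarging any Higgs coupling deviation. The quadratic divergence depends on the sum of the squared Yukawa couplings, while the logarithm depends on the sum of their fourth powers. We give each sector several doublets with a universal Yukawa coupling. Soft masses align the light visible doublet with one quark and spread the light twin doublet over six.

The ingredients have precedents. Multiple partners appear in Refs. [9, 10], and orbifold Higgs models [9] have rescaled hidden Yukawa couplings. One doublet per fermion is the idea behind the private Higgs and scalar democracy [11]. Removing a $D$-term quartic through $\tan\beta=1$ was used in supersymmetric twin models [12]. Scalar DM with an invariant coupling to the twin Higgs sector was studied in Ref. [13]. To our knowledge, the use of different alignments in the two sectors to dilute the twin top loop, and the resulting DM model, are new.

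Section 2 gives the model, its potential and its tuning. Section 3 outlines collider signals, Sec. 4 treats the DM, and Sec. 5 concludes. Appendix A proves that the partner spectrum is optimal, and Appendix B derives the annihilation rate. All numbers are evaluations of the formulae shown.

## 2 Neutral Naturalness from $SO(10)/SO(9)$

The model has a visible sector and a twin sector, whose fields carry hats. Each has its own $SU(3)\times SU(2)$ gauge group, and a $\mathbb Z_2$ exchanges them. Only the visible hypercharge is gauged. The DM is a complex singlet $\chi$, stabilized by a global $U(1)_D$.

### 2.1 The Gauge and Higgs Sector

Each sector contains six doublets, $\Phi=(U_1,U_2,U_3,D_1,D_2,D_3)$. At the cutoff $\Lambda$ the potential is

$$V=\lambda\Big(\Phi^\dagger\Phi+\hat\Phi^\dagger\hat\Phi+|\chi|^2-\tfrac12f_0^2\Big)^2+\delta\big(\mathcal D^2+\hat{\mathcal D}^2\big)+V_{\rm soft},\tag{1}$$

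where $\mathcal D=\sum_i(|U_i|^2-|D_i|^2)$. The first term is $SO(50)$ invariant. As usual in pNGB models, we set the other symmetry-breaking quartics to zero at $\Lambda$ and compute what the loops regenerate. The soft terms are

$$V_{\rm soft}=M^2\big(\Phi^\dagger\Phi-|H|^2+\hat\Phi^\dagger\hat\Phi-|\hat H|^2\big)+\mu_0^2|H|^2+m_0^2|\chi|^2,\tag{2}$$

$$H=U_1,\qquad \hat H=\frac1{\sqrt6}\sum_{i=1}^3\big(\hat U_i+\hat D_i\big).\tag{3}$$

The bottom mass comes from an admixture of $D_1$ in $H$ of order $m_b/m_t$, which we neglect in the potential.

The $M^2$ term makes five doublets in each sector heavy. It preserves an $SO(10)$ acting on $(H,\hat H,\chi)$, so the degeneracy of $H$ and $\hat H$ in Eq. (2) is a symmetry condition. The vacuum breaks this group to $SO(9)$. Six of the nine NGBs are eaten, leaving the Higgs and $\chi$. The radial mode has $m_\sigma^2=2\lambda f^2$.

The two alignments in Eq. (3) affect the quartic differently:

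$$\mathcal D=|H|^2,\qquad \hat{\mathcal D}=0\qquad\text{along the light directions.}\tag{4}$$

The Higgs receives a quartic $\delta|H|^4$ while $\hat H$ receives none. A twin quartic would have given the Higgs a squared mass of order $\delta f^2$, which is the usual source of the $\xi$ tuning.

The tree-level vacuum can be found exactly. Take $m_0^2>0$ and $0<-\mu_0^2<\min(M^2,\delta f_0^2)$. The visible soft terms equal

$$\mu_0^2\mathcal D+(M^2-\mu_0^2)\big(|U_2|^2+|U_3|^2\big)+(M^2+\mu_0^2)\sum_i|D_i|^2 .$$

Hence $V\ge\mu_0^2\mathcal D+\delta\mathcal D^2\ge-\mu_0^4/4\delta$. Equality requires that $\chi$ and all heavy doublets vanish, and that

$$v^2\equiv2|H|^2=-\mu_0^2/\delta,\qquad 2|\hat H|^2=f_0^2-v^2 .\tag{5}$$

This global minimum preserves $U(1)_D$, and $v$ does not depend on $f_0$.

### 2.2 The Quark Sector

Each sector has three *active* quark generations, coupled by

$$-\mathcal L=y\sum_{i=1}^3\big(\bar Q_i\tilde U_iu_i+\bar Q_iD_id_i\big)+\text{h.c.}+\text{twin},\tag{6}$$

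with $\tilde U=i\sigma^2U^*$. Each also has two *spectator* generations and two *conjugate* generations of opposite chirality. Neither of these has large Yukawa couplings.

Soft vector-like masses $M_Q$ remove the conjugate generations. In the visible sector they pair with active generations 2 and 3, leaving the top, the bottom and two light generations. In the twin sector they pair with the spectators, leaving all three active generations. The massive quarks have no large coupling to $H$ or $\hat H$, so $M_Q$ can lie at the cutoff.

The dimensionless couplings of each sector respect a flavor group $G_F$. It is generated by the phases of $Q_i$, $u_i$ and $d_i$, the permutations of $i$, and

$$P:\quad(u_i,d_i)\to(d_i,-u_i),\qquad(\tilde U_i,D_i)\to(D_i,-\tilde U_i).$$

Only hypercharge and the small Yukawa couplings needed for light fermion masses and mixings violate $\mathbb Z_2\times G_F$ in a hard way.

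The phases forbid off-diagonal scalar bilinears. The permutations, $P$ and $\mathbb Z_2$ equate the diagonal ones. The only invariant mass terms are therefore $\Phi^\dagger\Phi+\hat\Phi^\dagger\hat\Phi$ and $|\chi|^2$, and neither lifts the Higgs. Up to the small violations just listed, **the Higgs mass has no quadratic divergence at any loop order**.

At low energies this takes a simple form. A light doublet with normalized components $c_a$ has Yukawa couplings $y_a=y|c_a|$. Whatever its alignment,

$$\sum_ay_a^2=y^2 .\tag{7}$$

The visible sector has one coupling, $y_t=y$. The twin sector has $n=6$ couplings equal to $y/\sqrt n$, whose equality is protected by the permutations and $P$. With $x=2|H|^2$ and $z=2|\hat H|^2$,

$$m_t^2=\frac{y^2x}2,\qquad m_T^2=\frac{y^2z}{2n}.\tag{8}$$

The sum $m_t^2+nm_T^2$ depends only on $x+z$, while $nm_T^4$ falls as $1/n$.

### 2.3 The Scalar Potential

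We use the Landau-gauge Coleman–Weinberg potential [14] with a momentum cutoff,

$$V_1=\sum_j\frac{n_j}{64\pi^2}\Big[2\Lambda^2m_j^2-m_j^4\big(L_j+\tfrac12\big)\Big],\qquad L_j=\ln\frac{\Lambda^2}{m_j^2}.\tag{9}$$

Leaving aside the $\lambda$ term, the field-dependent masses along the light directions are as follows.

| States | $n_j$ | $m_j^2$ |
|---|---|---|
| top | $-12$ | $y^2x/2$ |
| twin quarks | $-12n$ | $m_T^2$ |
| $W$; $Z$ | 6; 3 | $g^2x/4$; $(g^2+g'^2)x/4$ |
| twin $W$ | 9 | $m_{\hat W}^2=g^2z/4$ |
| components of $H$ | 1; 3 | $\mu_0^2+3\delta x$; $\mu_0^2+\delta x$ |
| $U_{2,3}$; $D_{1,2,3}$ | 8; 12 | $M^2+\delta x$; $M^2-\delta x$ |
| real scalar along $\sum_i(\hat U_i-\hat D_i)$ | 1 | $m_a^2=M^2+2\delta z$ |

The $\lambda$ term adds no new divergent Higgs mass. On the vacuum sphere its Hessian in real components is $2\lambda\phi_i\phi_j$. Its cross term in ${\rm Tr}\,m^4$ is then $4\lambda\phi_i\phi_j\partial_i\partial_j$ acting on the rest of $V$. By Euler's theorem this only rescales $\delta$ and the soft terms.

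The quadratically divergent part of Eq. (9) is

$$-\frac c2\Lambda^2(x+z)+\frac{3g'^2\Lambda^2}{128\pi^2}x,\qquad c=\frac{3y^2}{8\pi^2}-\frac{9g^2}{64\pi^2}-\frac{\delta}{8\pi^2}.\tag{10}$$

The first term shifts $f^2$ and gives the DM a mass, $m_\chi^2\simeq m_0^2+c\Lambda^2$.

Let $G(x,z)=\frac12\mu_0^2x+\frac14\delta x^2+V_1$, and let subscripts denote derivatives. On the sphere $x+z=f^2$, the coefficient of $|H|^2$ is $\mu^2=2(G_x-G_z)$ at small $x$. We use

$$\frac{d}{dm^2}\Big[m^4\big(L+\tfrac12\big)\Big]=2m^2L$$

and drop the multiplicative renormalization of $\mu_0^2$. This gives $\mu^2=\mu_0^2+\delta\mu_T^2+\delta\mu_W^2+\delta\mu_\Phi^2+\delta\mu_Y^2$, with

$$\delta\mu_T^2=-\frac{3y^2}{8\pi^2}m_T^2L_T=-\frac1n\,\frac{3y^4z}{16\pi^2}L_T,\tag{11}$$

$$\delta\mu_W^2=\frac{9g^2}{64\pi^2}m_{\hat W}^2L_{\hat W},\qquad \delta\mu_Y^2=\frac{3g'^2\Lambda^2}{64\pi^2},\tag{12}$$

$$\delta\mu_\Phi^2=\frac{\delta}{8\pi^2}\big(2M^2L_M+m_a^2L_a\big).\tag{13}$$

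Equation (11) is the central result: the twin quark loop is divided by $n$. Equation (13) shows that the heavy doublets cut off the loop of the Higgs quartic. With hard $\mathbb Z_2$ breaking [5], that loop is quadratically divergent.

Since $G_{xz}=0$, the physical Higgs mass is

$$m_h^2=4v^2(1-\xi)(G_{xx}+G_{zz})=2v^2(1-\xi)\Big\{\delta+\frac{3y^4}{16\pi^2}\Big[L_t-1+\frac{L_T-1}n\Big]+\dots\Big\}.\tag{14}$$

The omitted gauge and scalar terms in the braces amount to about $-0.01$. For $\Lambda=4$ TeV, $m_h=125$ GeV requires $\delta\simeq0.08$.

#### 2.3.1 Tuning

We use the measure of Ref. [1], applied to each contribution separately so that accidental cancellations earn no credit:

$$\epsilon_j=\frac{2\,\delta\mu_j^2}{m_h^2},\qquad\Delta=\frac1{\max_j|\epsilon_j|}.\tag{15}$$

Our benchmark has $\Lambda=4$ TeV, $M=1.5$ TeV, $\lambda=1/2$, $\delta=0.08$, $g=0.65$ and $g'=0.36$. We take $y=0.85$, the running top Yukawa coupling near 1 TeV.

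| $f/v$ | $m_T$ [GeV] | $\epsilon_T$ | $\epsilon_W$ | $\epsilon_\Phi$ | $\epsilon_Y$ | $\Delta$ |
|---|---|---|---|---|---|---|
| 8 | 480 | −3.4 | 1.1 | 1.8 | 1.3 | 29% |
| 10 | 600 | −4.8 | 1.6 | 1.8 | 1.3 | 21% |
| 12 | 720 | −6.3 | 2.0 | 1.8 | 1.3 | 16% |

In each row the required $|2\mu_0^2/m_h^2|$ is below 2. Using $y=0.936$, as in Ref. [1], changes the middle entry of $\Delta$ to 15%.

The other two scales need little or no tuning. The correction to $f^2$ is $-52\Lambda^2/16\pi^2+c\Lambda^2/\lambda\simeq-(2.1\ \text{TeV})^2$, comparable to $f^2$ itself. The radiative DM mass is $\sqrt c\,\Lambda\simeq570$ GeV, inside the thermal range found below.

For a comparison that does not depend on the cutoff, consider the coefficient $K$ of $\ln\Lambda^2$ in the top-sector term $|\epsilon_T|$. This is the dominant sensitivity identified in Eq. (12) of Ref. [7]. Let $\delta\kappa$ be the largest tree-level deviation in a single-Higgs coupling, and define $A=3y^4v^2/8\pi^2m_h^2\simeq0.077$. To leading order in $\xi$:

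| Model | $K/A$ | $\delta\kappa$ | $K\,\delta\kappa/A$ |
|---|---|---|---|
| Ref. [1], each of its two cancelling terms | $2/\xi$ | $\xi/2$ | $1$ |
| One twin top [5–7] | $1/\xi$ | $\xi/2$ | $1/2$ |
| Top mass $\propto\sin(3h/f)$ [8] | $1/(9\xi)$ | $3\xi$ | $1/3$ |
| This model | $1/(6\xi)$ | $\xi/2$ | $\mathbf{1/12}$ |

At fixed Higgs coupling precision, $K$ improves by factors of 12, 6 and 4. At fixed $f$, Ref. [8] has the smaller $K$ by a factor $2/3$, but its $\delta\kappa$ is six times larger.

The full logarithms reduce the gain somewhat, since heavier partners have smaller logarithms. With our inputs at $f/v=10$, Eq. (15) gives 5% for Ref. [1] and 7% for one twin top, against 21% here. Appendix A shows that no 18 Dirac partners with masses linear in $\hat H$ can have a smaller $K$.

We have only estimated the two-loop terms. Those proportional to $M^2$ are of order $y^4M^2L_M^2/(16\pi^2)^2$ times color factors, giving $|\epsilon|\lesssim1$. The mass $M_Q$ enters in two places. It corrects the $SU(2)$ self-energies equally in both sectors. It also shifts the masses of $U_{2,3}$ and $D_{2,3}$ equally, which cancels in the $\delta$ loop.

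These results assume that thresholds at $\Lambda$ are no larger than the cutoff dependence of Eq. (9). A completion whose colored states get mass from $f$ could add an undiluted finite term, with $|\epsilon|\sim A/\xi$.

## 3 Collider phenomenology

This section gives estimates. We have not recast LHC searches.

### 3.1 Scalar Sector

Single-Higgs couplings to SM fields are rescaled by $\sqrt{1-\xi}$, a 0.5% effect at $f/v=10$. The Higgs potential is an ordinary quartic, so the self-coupling stays close to its SM value. Ref. [7], by contrast, predicts an order-one change.

The doublet $D_1$ couples to bottom quarks as in a two-doublet model with $\tan\beta\simeq m_t/m_b$. We couple the leptons to $H$, so the main signal is $b\bar b$ production of a $b\bar b$ resonance near $M$. Our value of $M$ exceeds the $B\to X_s\gamma$ bound of about 800 GeV [15]. The other visible doublets have large couplings only to the heavy quarks.

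### 3.2 Electroweak Precision Tests

The top partners are SM singlets. Equation (1) does not split the components of any heavy visible doublet. The leading oblique corrections are therefore the Higgs logarithms quoted in Ref. [1], cut off at $m_\sigma$. At $f/v=10$ they give $S\simeq0.002$ and $T\simeq-0.005$.

### 3.3 Hidden Color Signals

Each twin quark has $\partial\ln m_T/\partial\ln v\simeq-\xi$. For equal strong couplings, the Higgs low-energy theorem gives

$$\frac{\Gamma(h\to\hat g\hat g)}{\Gamma(h\to gg)}\simeq(n\xi)^2 .\tag{16}$$

At $f/v=10$ the branching fraction is about $3\times10^{-4}$, which is 36 times the rate for one twin top.

Below $m_T$ the twin color theory is pure glue. Two-loop running from $\hat\alpha_s(m_T)\simeq0.093$ gives $\hat\Lambda\simeq3.7$ GeV and a lightest glueball near 25 GeV. Its decay length is that of the fraternal twin Higgs [16] with $f\to f/\sqrt n$, of order 10 cm.

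## 4 Dark matter phenomenology

We assume that $\chi$ is the only cosmologically stable new particle. Small $G_F$-violating couplings let the heavy flavored states decay. The twin leptons receive masses from Yukawa couplings of order $10^{-2}$ and decay by mixing with SM neutrinos. Twin baryons decay through a higher-dimension operator. We take these decays to be fast enough not to dilute $\chi$. The couplings involved have a negligible effect on Sec. 2.3.

### 4.1 Relic abundance

Below the twin $W$ threshold, Appendix B gives

$$\sigma v=\frac{m_\chi^2+\frac34m_t^2\beta_t^3+\frac{3n}4m_T^2\beta_T^3}{\pi f^4\,\big(1-4m_\chi^2/m_\sigma^2\big)^2}.\tag{17}$$

Here $\beta_F=(1-m_F^2/m_\chi^2)^{1/2}$, and closed channels are omitted. For a heavy radial mode, the first term is the known result of Ref. [2].

A complex thermal relic requires $\sigma v\simeq4.4\times10^{-26}\ \text{cm}^3/\text{s}$ [17]. For $f/v=8$, 10 and 12 this gives $m_\chi\simeq350$, 520 and 710 GeV. The twin quark channel is closed in all three cases. Neglected terms of relative order $m_h^2/m_\chi^2$ and $T/m_\chi$ shift these masses by roughly 10%.

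### 4.2 Direct detection

The DM interacts only through the first term of Eq. (1). At zero momentum transfer, a background $|\chi|^2$ therefore acts on every other field as the shift

$$f_0^2\to f_0^2-2|\chi|^2 .\tag{18}$$

This holds to all orders in diagrams without internal $\chi$ lines.

Define the sensitivity of the weak scale to the symmetry breaking scale,

$$\mathcal S=f^2\,\frac{\partial\ln v^2}{\partial f_0^2}.\tag{19}$$

Equation (18) then gives $\delta\ln v=-\mathcal S|\chi|^2/f^2$. The nucleon mass responds with $f_N=\partial\ln m_N/\partial\ln v\simeq0.3$. The effective interaction is $f_Nm_N\mathcal S\,|\chi|^2\bar NN/f^2$, and for $m_\chi\gg m_N$,

$$\boxed{\ \sigma_{\rm SI}=\frac{f_N^2m_N^4}{4\pi f^4m_\chi^2}\,\mathcal S^2\ }\tag{20}$$

Direct detection thus measures a fine-tuning parameter.

To evaluate $\mathcal S$, we differentiate the vacuum condition $G_x=G_z$ with $dx+dz=df_0^2$, which holds for $G_{zz}\ll\lambda$. This gives $dx/df_0^2=G_{zz}/(G_{xx}+G_{zz})$. With Eq. (14),

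$$\mathcal S=\frac{4zG_{zz}}{m_h^2}=|\epsilon_T|\Big(1-\frac1{L_T}\Big)-\epsilon_W\Big(1-\frac1{L_{\hat W}}\Big)-\frac{\delta^2z\,(L_a-1)}{2\pi^2m_h^2}.\tag{21}$$

The tree-level proportionality of the DM–Higgs coupling to the twin quartic appears in Ref. [13]. In our model that quartic arises only at one loop, and its main part is divided by $n$. We estimate that loops with internal $\chi$ lines shift $\mathcal S$ by a few tenths.

Above about 200 GeV, the LZ limit [4] is approximately $3\times10^{-47}\ \text{cm}^2\times(m_\chi/\text{TeV})$. The benchmarks compare with it as follows, with cross sections in units of $10^{-48}\ \text{cm}^2$.

| $f/v$ | $m_\chi$ [GeV] | $\mathcal S$ | $\sigma_{\rm SI}$ | LZ limit |
|---|---|---|---|---|
| 8 | 350 | 1.7 | 3.5 | 10 |
| 10 | 520 | 2.4 | 1.2 | 16 |
| 12 | 710 | 3.0 | 0.5 | 21 |

All three points are allowed. The lightest is within a factor of three of the present limit.

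For comparison, a conventional twin Higgs has $G_{xx}\simeq G_{zz}$ and hence $\mathcal S\simeq1/2\xi$. With the same $\chi$ at $f/v=10$, it would exceed the limit more than thirtyfold.

The less tuned region of Ref. [1] is also under pressure. At $f/v=6$, with its vector-like quirk mass at the collider bound of 550 GeV, its formulae give a portal coupling of 0.005 and a thermal mass near 240 GeV. The resulting cross section is about twice the LZ limit.

### 4.3 Indirect detection

Annihilation today is $s$-wave, mainly into $WW$, $ZZ$ and $hh$ in the ratio $2:1:1$. The gamma-ray limits collected in Ref. [1] reach about 300 GeV for these channels, below all three benchmarks. The projected Cherenkov Telescope Array sensitivity discussed there covers this mass range if systematic errors are small.

## 5 Conclusion

Twin parity fixes the sum of the squared partner Yukawa couplings, but it does not fix how that sum is shared. Softly broken flavor alignment can share it equally among six singlet quarks and remove the twin quartic at the same time. The top-sector logarithm then has a coefficient twelve times smaller than in Ref. [1] and six times smaller than with a single twin top. Through Eq. (20), the same mechanism suppresses nuclear scattering.

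The result is thermal pNGB DM below the LZ limit, with one-loop tuning of 16–29% for $f/v$ between 8 and 12.

The model has a larger field content than Ref. [1], and its DM mass is quadratically sensitive to the cutoff. It also needs a completion near 4 TeV, which we have not built. It can be tested through nuclear recoils near $10^{-48}\ \text{cm}^2$, displaced Higgs decays and a heavy $b\bar b$ resonance.

## Appendix A: Optimality of the partner spectrum

Consider $\hat N$ SM singlet Dirac fermions, counting colors, with mass matrix

$$\mathcal M(\phi)=\mathcal M_0+\phi Y/\sqrt2,\qquad\phi^2=z .$$

The vector-like masses $\mathcal M_0$ are arbitrary, subject to twin gauge invariance, which makes the spectrum even in $\phi$. Cancelling the top divergence requires ${\rm Tr}\,Y^\dagger Y=3y^2$.

The logarithmically divergent potential is $p(\phi)\ln\Lambda^2/16\pi^2$, where

$$p(\phi)={\rm Tr}(\mathcal M^\dagger\mathcal M)^2=p_0+p_2z+p_4z^2 .$$

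The function $p$ is the fourth power of a Schatten norm of an affine function of $\phi$. It is therefore convex, and $2p_2=p''(0)\ge0$. The Cauchy–Schwarz inequality gives

$$p_4=\tfrac14{\rm Tr}(Y^\dagger Y)^2\ge\frac{9y^4}{4\hat N}.$$

Since $\delta\mu^2=-2\,\partial V/\partial z$,

$$-\frac{\partial\,\delta\mu^2}{\partial\ln\Lambda^2}=\frac{p_2+2p_4z}{8\pi^2}\ \ge\ \frac{9y^4z}{16\pi^2\hat N}.\tag{22}$$

Equation (11) saturates this bound with $\hat N=3n=18$. Ref. [8] lies outside the hypothesis because its masses are nonlinear in the fields, which is also why its top coupling is modified.

## Appendix B: Annihilation amplitudes

For $m_\chi\gg m_h$, the Higgs and the longitudinal $W$ and $Z$ can be treated as four massless NGBs $\phi_i$. The $\lambda$ term gives a vertex $-2i\lambda$ for $\chi\chi^*\phi_i\phi_i$. It gives $-2i\lambda f$ for both $\sigma\chi\chi^*$ and $\sigma\phi_i\phi_i$. Adding the contact and $s$-channel diagrams,

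$$\mathcal A(\chi\chi^*\to\phi_i\phi_i)=-2\lambda\Big(1+\frac{m_\sigma^2}{s-m_\sigma^2}\Big)=\frac s{f^2}\,r,\qquad r=\frac{m_\sigma^2}{m_\sigma^2-s}.\tag{23}$$

The radial mode couples to the top and to each twin quark with strength $m_F/f$. The fermionic amplitude is $r\,m_F\,\bar uv/f^2$, and the spin sum is $\sum|\bar uv|^2=2s\beta_F^2$.

At threshold $\sigma v=\sum|\mathcal A|^2\beta/8\pi s$, with a factor $1/2$ for identical final particles. The four scalars give $r^2s/4\pi f^4$. Each color triplet gives $3r^2m_F^2\beta_F^3/4\pi f^4$. Setting $s=4m_\chi^2$ yields Eq. (17).
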